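# Logarithmic Donaldson–Thomas invariants as weighted Euler characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Behrend's formula for virtual counts to moduli spaces that are $(-1)$-shifted symplectic over an Artin fan. The weight at a point is computed by a Milnor fiber with the boundary divisor removed. For a threefold with an anticanonical divisor, it follows that the relative and logarithmic Donaldson–Thomas theories define Lagrangian cycles whose multiplicities are weighted Euler characteristics, and that these multiplicities are integers.

## §0. Introduction

Behrend proved that the virtual count of a projective scheme with a symmetric obstruction theory is an Euler characteristic, weighted by a constructible function [Behrend]. On the critical scheme of a function of $n$ variables the weight is $(-1)^n(1-\chi(F))$, where $F$ is the Milnor fiber. This theorem allows the Donaldson–Thomas invariants of a Calabi–Yau threefold to be computed by cutting the moduli space into pieces, and it underlies their motivic and cohomological refinements.

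The theorem does not cover the moduli spaces used in degeneration arguments. Let $X$ be a threefold with an anticanonical divisor $D$. The relative theory of Li and Wu [L-W] and the logarithmic theory of Maulik and Ranganathan [M-R] count subschemes of expansions of $X$ along $D$. Even after boundary conditions are imposed, their obstruction theories are symmetric only relative to the stack of expansions. In this situation the usual weight gives the wrong number, whether one integrates it over the whole space or over its interior.

Are these invariants nevertheless weighted Euler characteristics? To our knowledge the question has been open, even for smooth $D$. One difficulty is that no weight depending only on the local structure of the logarithmic scheme can work (Example 3.2).

We show that the answer is yes. The weight, defined in §1, depends on the symplectic form as well. Locally the moduli space is the zero scheme of $df$, viewed as a form with logarithmic poles along a divisor $B$ in an $n$-dimensional manifold $P$. The weight is then
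$$(-1)^n\big(1_{P\smallsetminus B}-\chi(F\smallsetminus B)\big).$$
Theorem 1.2 gives the resulting formula for all proper Deligne–Mumford stacks that are $(-1)$-shifted symplectic over a smooth Artin fan. No global embedding is assumed.

The main application is Theorem 1.5. Restriction to $D$ carries the virtual class to a Lagrangian cycle in the Hilbert scheme of points of the smooth locus of $D$, and each multiplicity of this cycle is a weighted Euler characteristic of a fiber. The multiplicities are integers, although the moduli spaces have nontrivial stabilizers. The proofs are in §2, and §3 contains examples.

**Earlier work.** The relation between the multiplicities of a normal cone and Milnor fibers is due to Parusiński and Pragacz [P-P]. Aluffi expressed it through weighted sums of Chern–Mather classes [Aluffi], and Behrend identified such a sum with the virtual class. Maulik and Treumann treated orbifolds [M-T]. Our Lemma 2.2 is a logarithmic form of the computation of orders of vanishing in [P-P], [Aluffi] and [Behrend].

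Conic Lagrangian cycles on an open variety, and their closures in a logarithmic cotangent bundle, are studied in [Ginzburg], [W-Z] and [M-R-W-W]. As in the last paper, we compare the ordinary and logarithmic cotangent bundles. Our cones, however, have components lying entirely over the boundary, and they live on stacks with no ambient variety.

Lemma 1.1 is a variant of the Darboux theorems of [B-B-J] and [Park]. Shifted symplectic structures in logarithmic geometry appear in [J-L] and [Liu]. The Lagrangian picture goes back to [D-T] and [Calaque]. Parker obtained Lagrangian cycles from logarithmic Gromov–Witten theory and conjectured a relation with Donaldson–Thomas theory [Parker].

## §1. The logarithmic Behrend function

We work over $\mathbb C$. Chow groups have rational coefficients, and for Artin stacks they are those of [Kresch].

Put $\mathcal A^r=[\mathbb A^r/\mathbb G_m^r]$. A *smooth Artin fan* is an algebraic stack $\mathcal A$ covered by representable étale maps $\mathcal A^r\to\mathcal A$. A smooth variety $P$ with a simple normal crossings divisor $B=\{x_1\cdots x_r=0\}$ is smooth over $\mathcal A^r$, with relative cotangent bundle $T^*P(\log B)$.

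Let $\mathbf M$ be a derived Deligne–Mumford stack, locally of finite presentation over $\mathcal A$, whose truncation $M$ is separated and of finite type. Assume that $\mathbf M\to\mathcal A$ carries a $(-1)$-shifted symplectic form $\omega$ (see [P-T-V-V], and [C-H-S] or [Park] for a general base). Then $E=\mathbb L_{\mathbf M/\mathcal A}|_M$ satisfies $E^\vee[1]\cong E$, so it has amplitude $[-1,0]$ and rank $0$.

For a complex $K$ that is locally $K^{-1}\to K^0$, let $\operatorname{Tot}(K)$ be the vector bundle stack $[K^0/K^{-1}]$. The intrinsic normal cone $\mathfrak c$ of $M\to\mathcal A$ is a closed substack of $\operatorname{Tot}(E^\vee[1])$, of pure dimension $0$ [B-F]. Using $\omega$, we regard it as a substack of $\mathfrak E=\operatorname{Tot}(E)$. The virtual class is
$$[M]^{\rm vir}=0^!_{\mathfrak E}[\mathfrak c]\in A_0M .$$

**Lemma 1.1.** *Every $p\in M$ has an étale neighborhood $\mathbf U$ which is, over $\mathcal A$, the derived zero locus of $n$ functions on a pair $(P,B)$ as above, with $n=\dim P$. One can choose these data, and a holomorphic function $f$ near $p\in P$, so that near $p$:*

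1. *the truncation $U$ is the zero scheme of $df$, viewed as a section of $T^*P(\log B)$;*
2. *the inverse image of $\mathfrak c$ under $T^*P(\log B)|_U\to\mathfrak E$ is the normal cone $C_UP$, embedded by means of this section.*

*Proof.* We may assume that $\mathcal A=\mathcal A^r$, that $p$ maps to the closed point, that $\mathbf U$ is affine, and that the map to $\mathcal A^r$ lifts to $\mathbb A^r$. Near $p$, embed $U$ in a smooth affine $\mathbb A^r$-scheme $P$ of least possible dimension $n$, and let $I$ be the ideal of $U$. By minimality, the logarithmic differential of every element of $I$ vanishes at $p$.

The embedding extends to $\mathbf U$. Since $E$ has amplitude $[-1,0]$ and rank $0$, the complex $\mathbb L_{\mathbf U/P}[-1]$ is locally free of rank $n$. After shrinking, $\mathbf U$ is therefore given by a Koszul algebra $\mathcal O_P[e_1,\dots,e_n]$ with $\partial e_i=s_i$, and $I=(s_1,\dots,s_n)$.

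To compute the de Rham complex of $\mathbf U$ over $\mathcal A^r$, pull back to $\mathbb A^r$ and take torus invariants. The result is
$$\Omega_P^\bullet(\log B)[e_i,de_i],$$
completed for the Hodge filtration, with differential $d+\partial$. Here $e_i$ has total degree $-1$ and $de_i$ has total degree $0$. The form $\omega$ is represented by a cocycle $\omega_2+\omega_3+\cdots$ of total degree $1$, where $\omega_k$ has form degree $k$. In particular
$$\omega_2=\sum\alpha_i\,de_i+\sum e_i\beta_i$$
for logarithmic $1$-forms $\alpha_i$ and $2$-forms $\beta_i$. Up to sign, $(\alpha_i):\mathcal O_U^n\to\Omega^1_P(\log B)|_U$ is the degree zero part of the quasi-isomorphism $E^\vee[1]\to E$. The differentials of both complexes vanish at $p$, so the $\alpha_i$ form a frame near $p$.

The de Rham algebra, before completion, is free over $\Omega_P^\bullet(\log B)$ on the elements $e_i$ and $(d+\partial)e_i$. Hence $e_i\mapsto0$, $de_i\mapsto-s_i$ defines a map of complexes to $\Omega_P^\bullet(\log B)$. It sends $\omega_k$ into $I^{k-1}\Omega_P^1(\log B)$. The image of $-\omega$ is thus a closed logarithmic $1$-form $\theta$ on the completion of $P$ along $U$, with
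$$\theta\equiv\sum s_i\alpha_i\pmod{I^2}.$$
The residue of $\theta$ along each component of $B$ is locally constant and lies in $I$. It therefore vanishes, and $\theta$ has no poles.

The holomorphic de Rham complex, completed along an analytic subspace, resolves the constant sheaf ([Hartshorne], IV.1). So $\theta$ has a formal analytic primitive near $p$. Let $f$ be a holomorphic function congruent to this primitive modulo $I^3$. Then $df\equiv\sum s_i\alpha_i$ modulo $I^2$, and (1) follows from Nakayama's lemma. Statement (2) follows too, because the embedding of the normal cone defined by a section depends only on that section modulo $I^2$. ∎

We call such data a *chart*. For $q\in U$ near $p$, let $F_q$ be the Milnor fiber of $f-f(q)$ at $q$. It is empty if $f$ is constant.

**Definition.** The *logarithmic Behrend function* is given in a chart by
$$\nu(q)=(-1)^n\big(1_{P\smallsetminus B}(q)-\chi(F_q\smallsetminus B)\big).$$

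Away from $B$ this is Behrend's function. Its independence of the chart is part of the next statement.

For an integral closed substack $W\subset M$, let $\operatorname{Eu}_W$ be its local Euler obstruction, and let $c_{\rm Ma}(W)_0$ be the zero-dimensional part of its Chern–Mather class. For a constructible function $\varphi$, let $\chi(M,\varphi)$ be the integral of $\varphi(p)/|\operatorname{Aut}p|$ over the coarse moduli space, with respect to the Euler characteristic.

**Theorem 1.2.** *The function $\nu$ is well defined and constructible on $M$. There are integral closed substacks $W_i\subset M$ and positive integers $m_i$ such that*
$$\nu=\sum_i(-1)^{\dim W_i}m_i\operatorname{Eu}_{W_i},\qquad [M]^{\rm vir}=\sum_i(-1)^{\dim W_i}m_i\,c_{\rm Ma}(W_i)_0 .$$
*If $M$ is proper, then*
$$\deg[M]^{\rm vir}=\chi(M,\nu).$$

When $\mathcal A$ is a point, the $W_i$ are the supports of the components of the normal cone. The sum is then, up to sign, the zero-dimensional part of the weighted Chern–Mather class of [Aluffi]. In general further substacks occur, as in Example 3.2.

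The Milnor fiber description also controls denominators.

**Corollary 1.3.** *Suppose that $M\to\mathcal A$ is representable and that the stabilizers of $\mathcal A$ are connected. Then $|\operatorname{Aut}p|$ divides $\nu(p)$ for every $p\in M$. In particular, if $M$ is proper then $\deg[M]^{\rm vir}$ is an integer.*

Curves that meet the boundary require a more general setting. Let $S$ be a smooth symplectic variety of dimension $2d$. In place of a symplectic form on $\mathbf M$, suppose we are given a map $\operatorname{ev}:\mathbf M\to S$, with $M\to S$ proper, such that $\mathbf M\to S\times\mathcal A$ is Lagrangian relative to $\mathcal A$. The previous setting is the case in which $S$ is a point.

**Theorem 1.4.** *The image $\operatorname{ev}(M)$ is isotropic, and*
$$\operatorname{ev}_*[M]^{\rm vir}=\sum_L n_L[L]\quad\text{in }A_d(\operatorname{ev}(M)),$$
*where $L$ runs over its components of dimension $d$.*

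*Let $y\in L$ be a smooth point of $\operatorname{ev}(M)$, and let $T$ be a formal Lagrangian germ at $y$ transverse to $L$. Then $\mathbf M_T=\mathbf M\times_ST$ is $(-1)$-shifted symplectic over $\mathcal A$, and its logarithmic Behrend function $\nu_T$ satisfies*
$$n_L=\chi\big(\operatorname{ev}^{-1}(y),\nu_T\big).$$
*Under the hypotheses of Corollary 1.3, every $n_L$ is an integer.*

Now let $X$ be a smooth projective threefold and $D$ a simple normal crossings divisor with $K_X+D\sim0$. As in [M-R], we assume that intersections of components of $D$ are connected. Fix a curve class $\beta$ and a holomorphic Euler characteristic, and let $M$ be the corresponding logarithmic Donaldson–Thomas space. For smooth $D$ this is the space of [L-W]. For singular $D$ we pull it back to a sufficiently fine subdivision of the stack of expansions, which does not change the invariants.

Put $d=\beta\cdot D$ and $S=\operatorname{Hilb}^d(D^\circ)$, where $D^\circ$ is the smooth locus of $D$. The evaluation map of [M-R] sends $M$ to a compactification of $S$.

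**Theorem 1.5.** *All conclusions of Theorem 1.4, including integrality, hold for $\operatorname{ev}^{-1}(S)\to S$. In particular:*

1. *If $\beta$ has degree zero on every component of $D$, the logarithmic Donaldson–Thomas invariant is the integer $\chi(M,\nu)$.*
2. *If $D$ is smooth and $\beta$ is arbitrary, the class $\operatorname{ev}_*[M]^{\rm vir}$ on $\operatorname{Hilb}^d(D)$ is an integral Lagrangian cycle. Its multiplicities are weighted Euler characteristics of fibers of $\operatorname{ev}$.*

When $D$ is singular and $d>0$, the theorem describes the class over $S$. We make no claim about the boundary of the compactification of $S$.

## §2. The virtual class and a characteristic cycle

In Behrend's setting the components of the obstruction cone are conormal varieties. Here a component may lie over $B$ and carry nonzero residues, so this description fails. We recover it by pulling the cone back along the natural map
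$$\iota:T^*P\to T^*P(\log B).$$
The main point is that this pull-back has the expected dimension. It is then a well-defined cycle, which can be computed chart by chart.

Normalize characteristic cycles by $\operatorname{CC}(\operatorname{Eu}_W)=(-1)^{\dim W}[T^*_WP]$. We use two known facts.

**(A)** Let $g$ be a holomorphic function on a manifold $Q$. As $t\to0$, the graph of $dg/t$ tends to the normal cone of the critical scheme of $g$. This cycle is the characteristic cycle of the function
$$q\mapsto(-1)^{\dim Q}\big(1-\chi(F_{g,q})\big),$$
where $F_{g,q}$ is the Milnor fiber of $g$ at $q$. See [P-P], Theorem 2.3; [Aluffi], Theorem 1.5; and [Behrend], §1. A nonreduced level set is handled by adding the square of a new variable.

**(B)** Let $h:Y\to P$ be a proper map of smooth varieties. Pull back the zero section of $T^*Y$ to $h^*T^*P$ by the refined Gysin map, and push the result forward to $T^*P$. The class obtained is supported in dimension at most $\dim P$, and it is the cycle $(-1)^{\dim Y}\operatorname{CC}(h_*1_Y)$. See [Sabbah] and [Kennedy].

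*Proof of Theorem 1.2.* We begin in a chart. Let $C\subset T^*P(\log B)$ be the cone of Lemma 1.1, and work near $p$.

**Claim 2.1.** *We have $\dim\iota^{-1}(C)\le n$ and $\iota^*[C]=\operatorname{CC}(\nu)$.*

Choose coordinates $x_1,\dots,x_r,y_1,\dots,y_{n-r}$, and write the tautological form on $T^*P(\log B)$ as
$$\lambda=\sum\rho_i\frac{dx_i}{x_i}+\sum\eta_k\,dy_k .$$
For $J\subset\{1,\dots,r\}$, let $B_J=\{x_j=0,\ j\in J\}$, and let $B_J^\circ$ be the part of $B_J$ where no other $x_i$ vanishes. Over $B_J^\circ$ the map $\iota$ has kernel of rank $|J|$. Its image is $\{\rho_j=0,\ j\in J\}=T^*B_J^\circ$.

Let $\Gamma\subset T^*P(\log B)\times\mathbb C$ be the closure of the family of graphs of $df/t$, for $t\neq0$. Its fiber at $t=0$ is $C$ ([Fulton], Remark 5.1.1). On $\Gamma$ we have $t\lambda=df$.

**Lemma 2.2.** *The set $C\cap T^*B_J^\circ$ is isotropic in $T^*B_J^\circ$.*

*Proof of the lemma.* Let $Z$ be an irreducible component. Remove the divisors $x_i=0$ with $i\notin J$. Resolve $\Gamma$ so that the inverse images of $Z$ and of $\{t\,x_1\cdots x_r=0\}$ are divisors. Choose a component dominating $Z$, and let $u$ be a local equation for it at a general point.

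At that point $t$ is a unit times $u^m$ with $m\ge1$, and each $x_j$ is a unit times a power of $u$. For $j\in J$, the function $\rho_j$ is divisible by $u$. Consequently $\rho_j\,dx_j/x_j$ is holomorphic, and it restricts to the zero form on $\{u=0\}$. So $\lambda$ is holomorphic, and its restriction to $\{u=0\}$ is the pull-back of the tautological form of $T^*B_J^\circ$.

Differentiating $t\lambda=df$ gives
$$dt\wedge\lambda+t\,d\lambda=0 .$$
Divide by $u^{m-1}$ and set $u=0$. We find $du\wedge\lambda=0$ along $\{u=0\}$, which says that $\lambda$ restricts to zero there. The tautological form of $T^*B_J^\circ$ therefore vanishes on $Z$, and so does its differential. ∎

*Proof of Claim 2.1.* By the lemma, the part of $\iota^{-1}(C)$ over $B_J^\circ$ has dimension at most $(n-|J|)+|J|=n$. This is the first assertion.

Write covectors in $T^*P$ as $\sum\xi_i\,dx_i+\sum\eta_k\,dy_k$. For $t\ne0$, the inverse image of $\Gamma$ under $\iota\times1$ has equations
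$$x_i\Big(\xi_i-\frac1t\frac{\partial f}{\partial x_i}\Big)=0,\qquad \eta_k=\frac1t\frac{\partial f}{\partial y_k}.$$
It is the reduced union, over all $J$, of the families $df/t+T^*_{B_J}P$. Each of these has dimension $n+1$, while the part over $t=0$ has dimension at most $n$. Hence $(\iota\times1)^*[\Gamma]$ is a proper intersection, equal to the sum of the closures of these families.

Now intersect with $t=0$. All the intersections are proper, so they may be taken in either order. Thus
$$\iota^*[C]=\sum_J\ \lim_{t\to0}\big[df/t+T^*_{B_J}P\big].\tag{1}$$
The $J$-th term is the direct image, from $B_J$ to $P$, of the cycle in (A) for $g=f|_{B_J}$. So (1) is the characteristic cycle of
$$q\mapsto\sum_J(-1)^{n-|J|}\big(1_{B_J}(q)-\chi(F_q\cap B_J)\big).$$
By inclusion and exclusion this function is $\nu$. ∎

We now globalize. Lemma 1.1 shows that $\mathbf M$ is quasi-smooth over $\mathbb C$. Put $\mathfrak E'=\operatorname{Tot}(\mathbb L_{\mathbf M}|_M)$. The map $\mathbb L_{\mathbf M}\to\mathbb L_{\mathbf M/\mathcal A}$ induces a morphism $\iota:\mathfrak E'\to\mathfrak E$, which in a chart is
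$$[T^*P|_U/\mathcal O_U^n]\longrightarrow[T^*P(\log B)|_U/\mathcal O_U^n].$$
It is a representable local complete intersection morphism of relative dimension $0$. It therefore has a refined Gysin map $\iota^!$, compatible with smooth pull-back ([Kresch], [Manolache]). For integral $V\subset M$ we have $\iota^![\mathfrak E|_V]=[\mathfrak E'|_V]$. By homotopy invariance,
$$[M]^{\rm vir}=0^!_{\mathfrak E'}\,\iota^![\mathfrak c].\tag{2}$$

For integral $W\subset M$, let $\Lambda_W\subset\mathfrak E'$ be the closure of the kernel of $\mathfrak E'|_{W_{\rm reg}}\to T^*W_{\rm reg}$. In a chart this is $[T_W^*P/\mathcal O^n]$. Define $\operatorname{CC}$ on constructible functions on $M$ by
$$\operatorname{CC}(\operatorname{Eu}_W)=(-1)^{\dim W}[\Lambda_W].$$
A class in $A_0$ of a closed substack of $\mathfrak E'$ of dimension at most $0$ is a combination of the $0$-dimensional components of that substack. Its coefficients can be read on a smooth atlas.

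**Lemma 2.3.** *We have $0^!_{\mathfrak E'}\operatorname{CC}(\operatorname{Eu}_W)=c_{\rm Ma}(W)_0$. If $M$ is proper, then $\deg0^!_{\mathfrak E'}\operatorname{CC}(\varphi)=\chi(M,\varphi)$ for every constructible function $\varphi$.*

*Proof of the lemma.* Let $b:\widetilde W\to W$ be the Nash blow-up, and let $Q$ be the tautological quotient of $b^*\Omega_W$, of rank $w=\dim W$. The map $b^*\mathfrak E'\to Q$ is surjective. Its kernel is a vector bundle stack mapping birationally onto $\Lambda_W$, and the class of this kernel is $c_w(Q)\cap[b^*\mathfrak E']$. Therefore
$$0^!_{\mathfrak E'}[\Lambda_W]=b_*\big(c_w(Q)\cap[\widetilde W]\big)=(-1)^wc_{\rm Ma}(W)_0 .$$

Suppose $M$ is proper. Every $W$ is the image of a generically finite map $h:Y\to M$ from a smooth projective variety. By induction on the dimension of the support, the functions $h_*1_Y$ span the constructible functions over $\mathbb Q$. It suffices to treat these.

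The map $h^*\mathfrak E'\to T^*Y$ defines a section of the pull-back of $T^*Y$ to $h^*\mathfrak E'$. Push its localized top Chern class forward to $\mathfrak E'$. By (B), applied in the charts, the result is supported in dimension at most $0$ and equals $(-1)^{\dim Y}\operatorname{CC}(h_*1_Y)$. Applying $0^!_{\mathfrak E'}$ and taking degrees gives
$$\deg0^!_{\mathfrak E'}\operatorname{CC}(h_*1_Y)=(-1)^{\dim Y}\int_Yc_{\rm top}(T^*Y)=\chi(Y).$$
Finally, $\operatorname{Aut}p$ acts freely on $Y\times_M\{p\}$, and the quotient is the fiber of $Y$ over the corresponding point of the coarse space. Hence $\chi(Y)=\chi(M,h_*1_Y)$. ∎

We can now finish the proof. By Claim 2.1, $\iota^{-1}(\mathfrak c)$ has dimension at most $0$, so $\iota^![\mathfrak c]$ is a cycle. By (1) it is effective, conic and Lagrangian in every chart. Thus
$$\iota^![\mathfrak c]=\sum m_i[\Lambda_{W_i}]$$
with positive integers $m_i$. By Claim 2.1 again, the globally defined function $\sum(-1)^{\dim W_i}m_i\operatorname{Eu}_{W_i}$ agrees with $\nu$ in every chart. The remaining assertions follow from (2) and Lemma 2.3. ∎

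*Proof of Corollary 1.3.* Since the stabilizers of $\mathcal A$ are connected, the maps $\mathcal A^r\to\mathcal A$ preserve stabilizers. We may therefore assume that $\mathcal A=\mathcal A^r$ and that $p$ maps to the closed point. By representability, $G=\operatorname{Aut}p$ is a subgroup of $\mathbb G_m^r$. If $r=0$ there is nothing to prove.

Otherwise, write $\mathbf M$ étale locally as $[\mathbf U/G]$, with $p$ fixed. A $G$-action amounts to a grading by the characters of $G$. All the algebraic choices in Lemma 1.1 can be made homogeneous, and $f$ can then be averaged. We obtain a chart in which $f$ is invariant and $G$ acts on $(x_1,\dots,x_r)$ through its inclusion in $\mathbb G_m^r$.

The action on $P\smallsetminus B$ is free. If we use an invariant ball to define $F_p$, then $G$ acts freely on $F_p\smallsetminus B$. As $p\in B$, we have $\nu(p)=\pm\chi(F_p\smallsetminus B)$, which is divisible by $|G|$. ∎

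*Proof of Theorem 1.4.* The Lagrangian condition gives a triangle
$$\mathbb T_{\mathbf M/\mathcal A}\to\operatorname{ev}^*\Omega_S\to\mathbb L_{\mathbf M/\mathcal A}.$$
Hence $\mathbf M\to\mathcal A$ is quasi-smooth of relative dimension $d$.

Let $\sigma$ be the symplectic form of $S$. Choose a smooth variety $V\to M$ dominating a given component of $\operatorname{ev}(M)$, and shrink it so that it maps to a single point of $\mathcal A$. The isotropic structure makes the pull-back of $\sigma$ vanish in $\Omega^2_{V/\mathcal A}$. Étale locally there is an exact sequence
$$0\to\Omega^1_V\to\Omega^1_{V/\mathcal A}\to\mathcal O_V^r\to0 .$$
So $\Omega_V^2$ injects into $\Omega^2_{V/\mathcal A}$, and $\sigma$ vanishes on $V$. Thus $\operatorname{ev}(M)$ is isotropic. It has dimension at most $d$, which gives the expression $\sum n_L[L]$.

Next we check that $\mathbf M_T$ is algebraic. Let $g=(g_1,\dots,g_d)$ be equations for $T$ in $\widehat{\mathcal O}_{S,y}$, whose maximal ideal we denote by $\mathfrak m$. Let $R$ be the completed stalk at $y$ of $h^0(R\operatorname{ev}_*\mathcal O_{\mathbf M})$. This sheaf is coherent and supported on $\operatorname{ev}(M)$. So $R/(g)$ has finite length, say $\mathfrak m^kR\subset(g)$ with $k\geq1$.

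Choose regular functions $g'\equiv g$ modulo $\mathfrak m^{k+1}$, and let $T'$ be their zero scheme near $y$. In $R$ we have $g'=(1+A)g$ for a matrix $A$ with entries in $\mathfrak mR$. Since $1+A$ is invertible, $g$ and $g'$ have equivalent derived zero loci on the completion of $\mathbf M$ along $\operatorname{ev}^{-1}(y)$. After shrinking, $T'$ meets $\operatorname{ev}(M)$ only at $y$. It follows that
$$\mathbf M_T\simeq\mathbf M\times_ST'.$$
This is a derived Deligne–Mumford stack of finite presentation. Its truncation is proper and has the same points and stabilizers as $\operatorname{ev}^{-1}(y)$.

Its virtual class is the Gysin pull-back of $[M]^{\rm vir}$ along $T'\to S$. Since $T'$ is transverse to $L$, the degree of this class is $n_L$. On the other hand, $\mathbf M_T$ is the intersection of the relative Lagrangians $\mathbf M$ and $T\times\mathcal A$. It is therefore $(-1)$-shifted symplectic over $\mathcal A$, by [P-T-V-V], Theorem 2.9. The proof of that theorem only compares the two null-homotopies of $\sigma$ and the tangent complexes, so it applies to the formal germ $T$. Theorem 1.2 and Corollary 1.3 now give the result. ∎

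*Proof of Theorem 1.5.* We recall the following from [L-W] and [M-R]. The stack $M$ is proper, and it is representable over an Artin fan $\operatorname{Exp}$. It parametrizes proper subschemes $Z$ of the fibers of a flat family $\mathcal Y\to\operatorname{Exp}$, which is open in a logarithmic modification of $X\times\operatorname{Exp}$. Along $Z$ the fibers have at worst double normal crossings. The subscheme is transverse to these and to the boundary divisor $\mathcal D$, and its ideal sheaf $\mathcal I$ is perfect. The complex
$$\mathcal G=R\mathcal Hom(\mathcal I,\mathcal I)_0$$
of traceless endomorphisms is supported on $Z$. If $\pi$ is the projection to $M$, the virtual class is defined by the obstruction theory $(R\pi_*\mathcal G[1])^\vee\to\mathbb L_{M/\operatorname{Exp}}$ given by the Atiyah class ([M-P-T], Proposition 10).

Base change along a subdivision $\mathcal A\to\operatorname{Exp}$ does not change $\operatorname{ev}_*[M]^{\rm vir}$. Only finitely many cones are involved. By toroidal flattening ([A-K], §4), we may choose $\mathcal A$ smooth, with connected stabilizers, and such that $\mathcal Y$ is open in a proper flat family $\overline{\mathcal Y}\to\mathcal A$. For smooth $D$, the stack of expansions of [L-W] already has these properties.

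Replace $M$ by $\operatorname{ev}^{-1}(S)$. Shrink $\mathcal Y$ around the subschemes so that it is Gorenstein over $\mathcal A$, and so that $\mathcal D$ is a relative Cartier divisor which is open in $D^\circ\times\mathcal A$. Since $\mathcal Y\to X\times\mathcal A$ is logarithmically étale, $\omega_{\mathcal Y/\mathcal A}(\mathcal D)$ is the pull-back of $\mathcal O_X(K_X+D)\cong\mathcal O_X$. This gives a triangle
$$\mathcal O_{\mathcal Y}\to\mathcal O_{\mathcal D}\to\omega_{\mathcal Y/\mathcal A}[1].\tag{3}$$

Let $\mathbf P$ be the derived stack of rank one perfect complexes with trivialized determinant. The $2$-shifted symplectic form on the stack of perfect complexes ([P-T-V-V], Theorem 2.12) pulls back to a form $\varpi$ on $\mathbf P$. It is nondegenerate, because the trace pairing is nondegenerate on traceless endomorphisms. The line bundles in $\mathbf P$ form an open substack isomorphic to a point.

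The ideal sheaf defines a map $M\to\operatorname{Map}_{\mathcal A}(\overline{\mathcal Y},\mathbf P\times\mathcal A)$. The target is algebraic near the image, by [Lieblich] and the usual derived enhancement. The induced map of cotangent complexes is the Atiyah class map above [S-T-V]. Since that map is an obstruction theory, $M$ is étale over the truncation of the mapping stack. It thus acquires a derived structure $\mathbf M$ inducing the given virtual class. Restriction to $\mathcal D$ defines $\operatorname{ev}:\mathbf M\to S$.

It remains to show that $\mathbf M\to S\times\mathcal A$ is Lagrangian. For smooth $D$ this is the boundary construction of [Calaque], applied over $\mathcal A$ as in [C-H-S]. In general we run the same argument with supports.

For a quasi-coherent complex $K$ on $\overline{\mathcal Y}$, let $\operatorname{DR}_Z(K)$ be the Hodge-completed de Rham complex of $\overline{\mathcal Y}\times_{\mathcal A}\mathbf M$ over $\overline{\mathcal Y}$, with coefficients in $K$ and supports in $Z$. Its graded pieces are
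$$R\Gamma_Z\big(K\boxtimes\Lambda^j\mathbb L_{\mathbf M/\mathcal A}\big)[-j],$$
so it depends only on $K|_{\mathcal Y}$. Take for $K$ the relative dualizing complex of $\overline{\mathcal Y}$. Forgetting supports and applying the trace gives a filtered map
$$\textstyle\int:\operatorname{DR}_Z(\omega_{\mathcal Y/\mathcal A}[3])\to\operatorname{DR}(\mathbf M/\mathcal A).$$

The complement of $Z$ maps to the open point of $\mathbf P$. Hence the pull-back of $\varpi$ is canonically a cocycle of degree $4$ in $F^2\operatorname{DR}_Z(\mathcal O_{\mathcal Y})$. Consider its image under
$$\operatorname{DR}_Z(\mathcal O_{\mathcal Y})\to\operatorname{DR}_Z(\mathcal O_{\mathcal D})\to\operatorname{DR}_Z(\omega_{\mathcal Y/\mathcal A}[1])\xrightarrow{\ \int\ }\operatorname{DR}(\mathbf M/\mathcal A)[-2].$$
By transitivity of traces, the last two arrows compose to integration over the surface $D^\circ$ against its residue $2$-form. The image is therefore $\operatorname{ev}^*\sigma$, where $\sigma$ is Mukai's symplectic form on $S$. By (3), the first two arrows have a canonically null composite. This supplies an isotropic structure.

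Its nondegeneracy is read from the triangle
$$R\pi_*\mathcal G(-\mathcal D)\to R\pi_*\mathcal G\to R\pi_*(\mathcal G|_{\mathcal D}).$$
The required statement is that the trace pairing identifies the first term with $(R\pi_*\mathcal G)^\vee[-3]$. This is Grothendieck duality, since $\mathcal G$ is perfect and self-dual, has proper support, and $\mathcal O(-\mathcal D)=\omega_{\mathcal Y/\mathcal A}$.

Theorem 1.4 therefore applies, and the hypotheses of Corollary 1.3 hold. In case (1) the variety $S$ is a point. In case (2) it is the whole evaluation space. ∎

## §3. Examples and applications

A function $f$ on a pair $(P,B)$ gives a stack of the kind considered in §1, namely the derived intersection of the graph of $df$ with the zero section of $T^*P(\log B)$. The weights in such examples can be computed directly from the definition.

**Example 3.1.** Take $P$ proper and $f=0$. Then $M=P$ and $\nu=(-1)^n1_{P\smallsetminus B}$. Theorem 1.2 becomes the logarithmic Gauss–Bonnet formula
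$$\int_Pc_n\big(\Omega^1_P(\log B)\big)=(-1)^n\chi(P\smallsetminus B).$$
Behrend's function on $M$ would give $(-1)^n\chi(P)$ instead.

More generally, suppose a circle acts on a chart, fixing $p\in B$ and preserving $f$ and $B$, with no fixed points outside $B$. Then $\chi(F_p\smallsetminus B)=0$, so $\nu(p)=0$.

**Example 3.2.** Let $P$ be the total space of $\mathcal O_{\mathbb P^1}(-k)$, with $k\geq 0$, and let $B$ be the zero section. A section $g$ of $\mathcal O(k)$ with simple zeros defines a function on $P$, locally $f=x\,g(y)$. The logarithmic critical scheme has ideal $(xg,xg')=(x)$, so $M=B\cong\mathbb P^1$.

Where $g\ne0$ the Milnor fiber is contractible and $\nu=-1$. At a zero of $g$ it is an annulus and $\nu=0$. Hence
$$\nu=-\operatorname{Eu}_M+\sum_{g(q)=0}\operatorname{Eu}_q,\qquad \deg[M]^{\rm vir}=k-2 .$$
As a check, the obstruction bundle is the quotient of $\Omega^1_P(\log B)|_B$, of degree $-2$, by $\mathcal O(-k)$. It has degree $k-2$. The zeros of $g$ occur among the $W_i$, although the normal cone is irreducible.

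**Claim 3.1.** *There is no weight, depending only on the étale local isomorphism class of $M\to\mathcal A$, whose Euler integral is always the virtual count.*

*Proof.* For every $k$ and at every point, the map $M\to\mathcal A^1$ above is étale locally a smooth curve mapping to the closed point. Such a weight would be a constant $c$ independent of $k$. It would satisfy $2c=k-2$ for all $k$, which is impossible. ∎

**Example 3.3.** The closedness of $\omega$ is essential to Claim 2.1. Let $P$ be the total space of $\mathcal O_{\mathbb P^3}(-2)$, with zero section $B$. Let $\alpha\in H^0(\Omega^1_{\mathbb P^3}(2))$ be a contact form, and put $\theta=x\alpha$. The zero scheme of $\theta$ in $T^*P(\log B)$ is $B$. Since
$$d\theta=x\Big(\frac{dx}x\wedge\alpha+d\alpha\Big)$$
vanishes on $B$ as a logarithmic form, the induced obstruction theory over $\mathcal A^1$ is symmetric.

The cone is the line bundle spanned by $\alpha$ in $T^*B$. Its inverse image under $\iota$ has dimension $5$, whereas $n=4$. In the absolute case symmetry alone makes the cone Lagrangian [Behrend]. The logarithmic analogue of that statement is false.

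**Example 3.4.** Boundary points do contribute in Donaldson–Thomas theory. Suppose that the anticanonical divisor $D$ is a smooth fiber $\{z=0\}$ of a K3 fibration $X\to\mathbb P^1$. Let $C\subset D$ be a smooth rational curve that is isolated in $X$. Since $C$ is rigid in $D$, the Hilbert scheme of $X$ at $[C]$ is $\operatorname{Spec}\mathbb C[z]/(z^k)$ for some $k\ge1$.

In the relative theory, $C$ is represented by a curve in the first bubble. There the family of expansions is given by $z=xw$, where $x$ is the smoothing parameter and $w$ is invertible. The function $w$ is constant on each nearby curve, and we can use the automorphisms of the bubble to set $w=1$.

At the corresponding point $p$, the relative moduli space is therefore $\operatorname{Spec}\mathbb C[x]/(x^k)$, with boundary coordinate $x$. It has a chart with $n=r=1$ and $(xf')=(x^k)$. Thus $f-f(0)$ has order $k$, and $\nu(p)=k$. The Hilbert scheme of $X\smallsetminus D$ does not see this contribution.

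**Example 3.5.** Let $j:P\smallsetminus B\to P$ be the inclusion in a chart. By its definition, $\nu$ is the stalkwise Euler characteristic of the perverse sheaf of vanishing cycles
$$\phi_f\big(j_!\mathbb Q[n]\big).$$
Theorem 1.2 thus identifies local sheaves whose Euler characteristics add up to the logarithmic invariant. The constant sheaf $\mathbb Q[n]$ would give only the term $J=\emptyset$ of (1). This suggests defining a cohomological logarithmic theory by applying the perverse pullback of [K-K-P-S] to the extension by zero from the open point of $\mathcal A$. Doing so requires orientation data, which we do not address.
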